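# The critical intensity for transience of planar inhomogeneous long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a scalar differential equation decides whether a planar weight-dependent random connection model is recurrent or transient. The connection function may be any monotone function satisfying three sparseness conditions. The equation defines an intensity $\lambda_*$. Below $\lambda_*$ all components are recurrent. Above $\lambda_*$ there is a transient component, provided a standard finite-size criterion for percolation holds. The threshold can lie strictly inside the supercritical phase: in an explicit example, the infinite cluster turns from recurrent to transient at intensity exactly $1/(2\pi)$. The criterion also classifies the boundary of the strong-decay region for the interpolation kernel.

## 1 Introduction

Berger [5] proved that the infinite cluster of planar long-range percolation with edge probabilities of order $|x-y|^{-s}$ is transient for $2<s<4$ and recurrent for $s\ge4$. The study of models with vertex weights was begun by Gracar, Heydenreich, Mönch and Mörters [10]. Bäumler [3] obtained recurrence in further cases by comparison with the network of expected conductances, and Mönch [13] proved transience in the weak-decay regime. Bäumler, Lüchtrath and Mönch [4] recently proved recurrence throughout the strong-decay regime and left its boundary open. That boundary contains the age-dependent random connection model in the range not covered by [3, 13]. In all these results, the type of the infinite cluster is read off from power-law exponents and does not depend on the intensity.

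We give matching conditions for recurrence and transience without assuming power laws. They are expressed through a function $D(r)$ that plays the role of the conductivity at scale $r$. A vertex with far fewer than $D(r)$ edges of length $r$ adds to the conductivity in proportion to their number. A vertex with far more such edges acts as a perfectly conducting disc, and discs covering a small area fraction $f$ multiply the conductivity by about $1+2f$. The second mechanism puts the intensity into the growth exponent of $D$. It can therefore produce a second phase transition.

For perfectly conducting discs, our equation is Bruggeman's differential effective medium equation [6]. See [2] for its realisation by iterated homogenisation and [7] for the dilute limit at one scale. The idea of counting an edge at its stronger endpoint is taken from the theory of the exponent $\zeta$, see [11].

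To prove recurrence, we deform the plane so that every disc collapses to a point, and we bound the mean square length of the remaining edges. Crowded discs are passed to the next scale, in the manner of Gács [9]. To prove transience, we build a flow while revealing the vertices in order of decreasing strength. The error made at each step is routed through the vertices not yet revealed. The two constructions give the same constant.

## 2 Main Results

All edges have unit conductance, and finite components count as recurrent. Let $\varphi\colon(0,1)^2\times(0,\infty)\to[0,1]$ be symmetric in its first two arguments, non-increasing in all three, and not identically zero. The vertices of $G_\lambda$ form a Poisson process of intensity $\lambda$ on $\mathbb R^2\times(0,1)$. Vertices $(x,u)$ and $(y,t)$ are joined independently with probability $\varphi(u,t,|x-y|)$. We call the vertex with the smaller mark *stronger*. The weight-dependent random connection model (WDRCM) with profile $\rho$ and kernel $g$ is the case $\varphi(u,t,r)=\rho(g(u,t)r^2)$.

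The number of weaker neighbours that a vertex with mark $u$ has at distance of order $r$ is measured by
$$k(u,r):=r^2\int_u^1\varphi(u,t,r)\,dt .$$
Note that $k(u,r)\le r^2$, and that $k(u,r)/r^2$ is non-increasing in both variables.

**Assumption 1.**

(i) There are $\kappa\in(0,1)$ and $C<\infty$ such that $\int_0^1k(u,r)\,du\le Cr^{-\kappa}$ for $r\ge1$.

(ii) The quantity $\omega(M):=\sup_{r>0}r^2\,|\{u:k(u,r)>M\}|$ tends to zero as $M\to\infty$.

(iii) We have $\sup_t\int_0^t\int_{\mathbb R^2}\varphi(u,t,|z|)\,dz\,du<\infty$.

Condition (i) gives edge lengths a polynomial tail and makes $G_\lambda$ locally finite. By (ii), a box of side $r$ is unlikely to contain a vertex with very many weaker neighbours at distance of order $r$. Condition (iii) bounds the expected number of stronger neighbours. For models without marks, (ii) and (iii) follow from (i).

**The criterion.** Let $D$ solve
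$$D'(r)=4\pi\lambda\,r\int_0^1\big(D(r)\wedge k(u,r)\big)\,du,\qquad D(1)=1, \tag{1}$$
and put
$$I(\lambda):=\int_1^\infty\frac{dr}{rD(r)},\qquad \lambda_*:=\inf\{\lambda>0:I(\lambda)<\infty\}\in[0,\infty].$$

For transience we use supercriticality in its finite-size form. By [12], we can fix $p_0<1$ such that every 1-dependent bond percolation on $\mathbb Z^2$ with marginals at least $p_0$ dominates a Bernoulli percolation whose infinite cluster has density at least $3/4$.

Tile the plane by squares of side $L$. Consider rules that select at most one vertex in each square, looking only at the graph inside that square. An intensity satisfies the *finite-size criterion* if, for some $L$ and some rule, any two adjacent squares have selected vertices that are joined by a path inside these two squares with probability greater than $p_0$. Let $\lambda_{\rm loc}$ be the infimum of such intensities.

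Clearly $G_\lambda$ percolates for $\lambda>\lambda_{\rm loc}$. Also $\lambda_{\rm loc}<\infty$: for small $L$ and large $\lambda$, the strongest vertices of adjacent squares are likely to have a common neighbour in these squares.

**Theorem 2 (Recurrence and transience in the plane).** *Suppose that Assumption 1 holds.*

*(a) If $\lambda<\lambda_*$, then almost surely every component of $G_\lambda$ is recurrent.*

*(b) If $\lambda>\lambda_*\vee\lambda_{\rm loc}$, then almost surely $G_\lambda$ has a transient component.*

*In particular, the model has a transient phase if and only if $I(\lambda)<\infty$ for some $\lambda$.*

One expects $\lambda_{\rm loc}$ to equal the percolation threshold; see [8, 14] for related results on finite-range and homogeneous models. We do not prove this equality, and we do not treat $\lambda=\lambda_*$.

**A second phase transition.** The threshold $\lambda_*$ can be finite and larger than $\lambda_{\rm loc}$.

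**Corollary 3.** *Consider the WDRCM with $\rho=\mathbf 1_{[0,1]}$ and*
$$g(u,t)=\beta^{-1}\wedge\big(u\log(e/u)\vee t^2\big)\qquad\text{for }u\le t .$$
*There is a universal constant $C_0$ such that the following holds for $\beta>2\pi C_0$. If $C_0/\beta<\lambda<1/(2\pi)$, then almost surely $G_\lambda$ percolates and all its components are recurrent. If $\lambda>1/(2\pi)$, then almost surely it has a transient component.*

Independent deletion of vertices can thus turn a transient cluster into an infinite recurrent one. In contrast, independent deletion of edges never changes $\lambda_*$, by Lemma 5 below.

**The interpolation kernel.** The next statement covers the strong-decay region together with its boundary.

**Corollary 4.** *Let $\rho(x)=1\wedge x^{-\delta}$ and $g(u,t)=(u\wedge t)^\gamma(u\vee t)^\alpha$, where $\alpha,\gamma\ge0$ and*
$$\delta\ge2,\qquad\gamma\le1-1/\delta,\qquad\alpha+\gamma\le1 .$$
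*All components are almost surely recurrent, at every intensity, if*

- *$\gamma<1-1/\delta$ and $\alpha+\gamma<1$, or*
- *$\delta>2$, $\alpha+\gamma=1$ and $\gamma\le1/2$.*

*In all remaining cases there is almost surely a transient component for every $\lambda>\lambda_{\rm loc}$.*

The interior of the region is due to [4], and some recurrent boundary cases are due to [3, 5]. For the age-dependent model ($\alpha=1-\gamma$) with $\delta>2$, the type changes at $\gamma=1/2$, which is strictly below the value $1-1/\delta$ at which weak decay begins.

## 3 Proofs

The constants $c,C$ may change from line to line. We write $B(r)$ for the disc of radius $r$ about the origin. Changing $\varphi$ on a null set, we assume that it is left-continuous in $r$.

### 3.1 The differential equation

**Lemma 5.** *(a) The integral $I(\lambda)$ is non-increasing in $\lambda$. Its finiteness is unaffected by changing the initial condition, multiplying $k$ by a positive constant, or changing the unit of length.*

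*(b) Let $D$ solve (1) with $D(1)=M$, and set $D=M$ on $(0,1]$. Then $D(r)\le M+Cr^{2-\kappa}$. If $M$ is large, then $D(2r)\le64D(r)$ for all $r>0$.*

*Proof.* The right side of (1) is Lipschitz in $D$ and non-decreasing in $D$, $k$ and $\lambda$. Hence solutions are unique and monotone in the data. For $a\ge1$, the function $aD$ solves the equation with $ak$ in place of $k$. Multiplying either $k$ or the initial value by $a$ therefore gives a solution between $D$ and $aD$. Measuring lengths in units of $L$ replaces $\lambda$, $k(u,r)$ and $D(r)$ by $\lambda L^2$, $k(u,Lr)/L^2$ and $D(Lr)/L^2$. This proves (a).

The first bound in (b) follows from (i). For the second, let $\Psi(r)=4\pi\lambda r^2\int_0^1(M\wedge k(u,r))\,du$. Then $\Psi(2r)\le16\Psi(r)$ and
$$\Psi(r)\le rD'(r)\le\Psi(r)+4\pi\lambda\,\omega(M)D(r).$$
For large $M$ and $r\ge2$, this gives $D(2r)-D(r)\le16(D(r)-D(r/2))+D(2r)/2$, which suffices. For $r\le2$, use $D(4)\le M+C$. ∎

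### 3.2 Recurrence

Fix $\lambda<\lambda_1<\lambda_*$, and choose $\varepsilon\in(0,1/10)$ with
$$\vartheta:=\frac{\lambda(1+5\varepsilon)}{\lambda_1(1-\varepsilon^2)}<1 .$$
Let $D$ be the solution for $\lambda_1$ with a large initial value $M$. Up to the end of Lemma 6, constants do not depend on $M$.

**Collapsing one disc.** The vector field $\chi_0(z)=z\min(1,b^2/|z|^2)$ satisfies $\int|\partial_1\chi_0|^2=2\pi b^2$. Take $b$ slightly larger than $1+\varepsilon$, then smooth and truncate. This gives a smooth radial vector field $\chi$, supported in some $B(A)$, such that
$$\chi(z)=z\ \text{ on }B(1+\varepsilon),\qquad|\chi|\le2,\qquad\int|\partial_1\chi|^2\le2\pi(1+3\varepsilon).$$
The map $T_{x,R}(y)=y-R\chi((y-x)/R)$ collapses the disc of radius $(1+\varepsilon)R$ about $x$. For all $y,y'$,
$$\int_{\mathbb R^2}\big(|T_{x,R}y-T_{x,R}y'|^2-|y-y'|^2\big)\,dx\le2\pi(1+3\varepsilon)R^2|y-y'|^2 . \tag{2}$$
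Indeed, the term linear in $\chi$ integrates to zero, and the quadratic term is bounded by Jensen's inequality along the segment from $y$ to $y'$.

**Hubs.** Put $L=100A/\varepsilon$ and
$$R_u:=\sup\{r\ge1:k(u,r)>\varepsilon^{-2}D(r)\},\qquad\sup\emptyset:=0 .$$
This is non-increasing in $u$ and finite by (i). A vertex with mark $u$ is a *hub of level $j\ge1$* if $L^{j-1}<R_u\le L^j$. Its *disc* has radius $R_u$. Set
$$n_j:=2\pi\lambda\int_0^1R_u^2\,\mathbf 1\{L^{j-1}<R_u\le L^j\}\,du,\qquad n_0:=0,\qquad\bar n:=\sup_jn_j .$$

By monotonicity of $k/r^2$, we have $k(u,r)>D(r)$ whenever $\varepsilon R_u\le r<R_u$. This has two consequences. First, $|\{u:R_u>r\}|\le2\omega(M)r^{-2}$, so $\bar n\to0$ as $M\to\infty$. Second,
$$D'(r)/D(r)\ge4\pi\lambda_1r\,|\{u:\varepsilon R_u\le r<R_u\}| .$$
Integrating from $L^i$ to $L^J$ accounts for all hubs of levels $i+2,\dots,J$. For large $M$ we obtain
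$$(1+5\varepsilon)\sum_{j=i}^{J+1}n_j\le1+\vartheta\log\frac{D(L^J)}{D(L^i)}\qquad(0\le i\le J). \tag{3}$$

**Collapsing all discs.** We define *items* recursively. Each hub of level $j$, with its disc, is an item of level $j$. Two items of level $j$ are *close* if their centres are within distance $4AL^j$. Choose a maximal matching of close pairs in a translation-covariant way, using extra randomness. Each matched pair creates an item of level $j+1$, whose disc has radius $L^{j+1}$ and is centred at the midpoint of the pair.

An item is *isolated* if no item of its level is close to it. By maximality, the disc of a non-isolated item is contained in the disc of an item of the next level.

Let $\Phi_j$ apply $T_{x,R}$ simultaneously at the centres $x$ of all isolated items of level $j$. Here $R=R_u$ for a hub with no item of level $j-1$ within distance $2L^j$, and $R=2L^j$ otherwise. These maps differ from the identity on disjoint sets. Thus $\Phi_j$ is Lipschitz with constant $\Lambda=1+\|\nabla\chi\|_\infty$. The composition $\Phi^j:=\Phi_j\circ\dots\circ\Phi_1$ moves points by at most $5L^j$ and uses only hubs of level at most $j$.

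The map $\Phi^j$ is constant on the disc of every isolated item of level $j$. If $R=2L^j$, this holds because $5L^{j-1}\le L^j$. If $R=R_u$, then level $j-1$ does not act on the disc, and the lower levels move it by at most $5L^{j-2}\le\varepsilon R_u$. Consequently:

$(\ast)$ *For each hub of level at most $J$, either $\Phi^J$ is constant on its disc, or its disc lies in the disc of an item of level $J+1$.*

To count items, define a *witness of level $j$* to be either a hub of level $j$, or a pair of witnesses of level $j-1$ that have close centres and use disjoint sets of hubs. The centre of a pair is its midpoint. Every item gives a witness. The *base* of a witness is the lowest level of its hubs.

Let $w_{j,l}L^{-2j}$ be the intensity of witnesses of level $j$ and base $l$. The Mecke formula gives $w_{j,j}\le Cn_j$ and $w_{j+1,l}\le Cw_{j,l}\sum_{l'}w_{j,l'}$ for $l\le j$. For small $\bar n$, induction yields
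$$\sum_lw_{j,l}\le C\bar n,\qquad w_{j,l}\le Cn_l(C\bar n)^{j-l}. \tag{4}$$

**Lemma 6.** *Let $M$ be large and $0\le i\le J$. Add two vertices at $y,y'$ to the Poisson process, where $|y-y'|\le L^i$ and both marks satisfy $R_u\le L^i$. Then*
$$\mathbb E|\Phi^Jy-\Phi^Jy'|^2\le CL^{2i}\big(D(L^J)/D(L^i)\big)^\vartheta .$$

*Proof.* Put $d_j=|\Phi^jy-\Phi^jy'|$ and $e_j=\max(L^{2i},\mathbb Ed_i^2,\dots,\mathbb Ed_j^2)$. We have $d_i\le11L^i$ and $d_j\le\Lambda d_{j-1}$. For $j>i$ let
$$\Delta_j=\sum_{(x,u)}\big(|T_{x,R_u}\Phi^{j-1}y-T_{x,R_u}\Phi^{j-1}y'|^2-d_{j-1}^2\big),$$
where the sum runs over the hubs of level $j$. These are independent of $\Phi^{j-1}$, so (2) gives $\mathbb E\Delta_j\le(1+3\varepsilon)n_je_{j-1}$.

Within distance $L^{j+1}$ of $y$, let $X$ count the hubs of level $j$, let $Y$ count the witnesses of level $j-1$, and let $Z$ count the witnesses of level $j$ that are not hubs. If $X(X-1)+XY+Z=0$, then $d_j^2=d_{j-1}^2+\Delta_j$. In every case $\Delta_j\ge-Xd_{j-1}^2$. Hence
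$$d_j^2\le d_{j-1}^2+\Delta_j+C\big(X(X-1)+XY+Z\big)d_{j-1}^2 .$$

The variable $X$ is Poisson with mean at most $Cn_j$ and is independent of $(Y,d_{j-1})$. We split $Y$ and $Z$ as follows.

First consider witnesses of base $l$ that use no added vertex. If $l>i$, they are independent of $d_{l-1}$, and $d_{j-1}\le\Lambda^{j-l}d_{l-1}$. If $l\le i$, use $d_{j-1}\le11\Lambda^{j-l}L^i$. In both cases (4) applies.

Next consider witnesses that use an added vertex. The expected number of those of level $m\ge i$ using only one given added vertex is at most $(C\bar n)^{m-i}$. The expected number $w''_m$ using both satisfies $w''_i\le C$ and $w''_{m+1}\le C\bar nw''_m+(C\bar n)^{2(m-i)}$. Since $d_{j-1}\le11\Lambda^{j-i}L^i$, these witnesses contribute at most $C2^{i-j}L^{2i}$ when $\bar n$ is small.

Altogether,
$$\frac{e_j}{e_{j-1}}\le1+(1+3\varepsilon+C\bar n)n_j+C\bar n\sum_{l<j}2^{l-j}n_l+C2^{i-j}.$$
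For small $\bar n$ it follows that $e_J\le CL^{2i}\exp\big((1+5\varepsilon)\sum_{j=i}^Jn_j\big)$. Now apply (3). ∎

*Proof of Theorem 2(a).* Let $E_J$ be the set of edges of length at most $L^J$ that are longer than the radius $R_u$ of their stronger endpoint. For a compactly supported Lipschitz function $f$,
$$\int(f(x+a)-f(x+a'))^2\,dx\le|a-a'|^2\|\nabla f\|_2^2 .$$
Moreover, $k(u,r)\le\varepsilon^{-2}(D(r)\wedge k(u,r))$ for $r>R_u\vee1$. The Mecke formula, translation covariance, Lemma 6 and (1) therefore give
$$\begin{aligned}\mathbb E\sum_{\{x,y\}\in E_J}\big(f(\Phi^Jx)-f(\Phi^Jy)\big)^2&\le C\|\nabla f\|_2^2\,D(L^J)^\vartheta\Big(1+\int_1^{L^J}\frac{D'(r)}{D(r)^\vartheta}\,dr\Big)\\&\le C\|\nabla f\|_2^2\,D(L^J).\end{aligned} \tag{5}$$

Fix an integer $b>6/\kappa$. For $n\ge1$ put $i=b^n$ and $J=b^{n+1}$. Let $f$ equal $1$ on $B(L^{i+2})$, vanish outside $B(L^{2i})$, and interpolate logarithmically. Then $\|\nabla f\|_2^2\le C/J$. Set $F_n=f\circ\Phi^J$, and let $H_n$ be the event that

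1. for $i\le j\le J+1$, no witness of level $j$ has its centre in $B(L^{j+1})$;
2. no hub of level greater than $J$ lies in $B(L^{J+1})$;
3. no edge longer than $L^J$ has an endpoint in $B(L^{3i})$.

By (i), the third condition fails with probability at most $CL^{6i-\kappa J}=o(1)$. The first two are intersections of decreasing events, each of probability at least $1-C\omega(M)$. Harris' inequality, (4) and (3) give
$$\mathbb P(H_n)\ge c\big(D(L^i)/D(L^J)\big)^C-o(1). \tag{6}$$

On $H_n$, a level $j\in[i,J]$ can move the image of $x$ only if $|x|\ge L^{j+1}/2$. Hence $|\Phi^Jx-x|\le5L^i+|x|/4$. Thus $F_n=1$ on $B(L^{i+1})$ and $F_n=0$ outside $B(L^{3i})$. Every edge along which $F_n$ changes lies in $B(2L^J)$, and by $(\ast)$ it belongs to $E_J$. In particular, for different $n$ such that $H_n$ occurs, the functions $F_n$ change along disjoint sets of edges.

Let $x_n=b^n/D(L^{b^n})$. Since $I(\lambda_1)=\infty$, we have $\sum_nx_n=\infty$. Put $S=\{n:x_{n+1}\ge x_n/2\}$. Summing the inequality $x_{n+1}\le x_n/2+x_{n+1}\mathbf 1_S(n)$ shows that $\sum_{n\in S}x_{n+1}=\infty$.

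For $n\in S$ we have $D(L^J)\le2bD(L^i)$. Write $\mathcal E$ for the Dirichlet energy on $G_\lambda$. By (5), (6) and Markov's inequality, the events
$$H_n'=H_n\cap\{\mathcal E(F_n)\le C/x_{n+1}\}$$
have probability at least $c$ for all large $n\in S$. Therefore $\sum_{n\in S}x_{n+1}\mathbf 1_{H'_n}=\infty$ with positive probability. To see this, divide the partial sums by those of $\sum_{n\in S}x_{n+1}$. The ratios lie in $[0,1]$, their means stay bounded away from zero, and they tend to zero wherever the series converges.

On the event of divergence, convex combinations of the $F_n$ have arbitrarily small energy. They are finitely supported and can be chosen to equal $1$ at any given vertex. So all components are recurrent with positive probability, and by ergodicity almost surely. ∎

### 3.3 Transience

Fix $\lambda_*\vee\lambda_{\rm loc}<\lambda_1<\lambda_2<\lambda$ and $\varepsilon\in(0,1/10)$ with $\lambda_1\le(1-10\varepsilon)\lambda_2$. By Lemma 5, we may choose the unit of length so that some intensity below $\lambda_2$ satisfies the finite-size criterion with unit squares. Let $D$ be the solution for $\lambda_1$ with initial value $M$. Further constants are chosen in the order
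$$A,\ r_0\ \text{(large)},\qquad\tau,\ \eta\ \text{(small)},\qquad M,\ K\ \text{(large)}.$$
For a graph $H$, let $\mathcal R_H(x,y)$ be the least energy of a square-summable flow with divergence $\mathbf 1_x-\mathbf 1_y$. We first bound these resistances in an auxiliary network on $\mathbb Z^2$, and then embed that network in $G_\lambda$.

**A dipole.** The charge $\pi^{-1}\cos\theta$ on the unit circle has dipole moment $1$ and Coulomb energy $1/(2\pi)$. Shrinking the circle slightly and mollifying, we obtain a smooth radial vector field $h$, compactly supported in $\{1/2<|y|<1\}$, with
$$\int y_1h_1(y)\,dy=1,\qquad\int_{\mathbb R^2}\frac{|\hat h_1(\xi)|^2}{|\xi|^2}\frac{d\xi}{(2\pi)^2}\le\frac{1+\varepsilon}{2\pi}.$$
For $y\in\mathbb Z^2$ put $h^r(y)=r^{-2}h(y/r)$. This function is odd, so it sums to zero. By Poisson summation, $\hat h^r(\xi)=\hat h(r\xi)+O(|\xi|r^{-30})$ on $\mathbb T=[-\pi,\pi]^2$. Hence, for $r\ge r_0$ and $a\in\mathbb R^2$,
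$$\begin{gathered}|\hat h^r(\xi)|\le C\min\big(r|\xi|,(r|\xi|)^{-20}\big),\\ |\hat h^r(\xi)|^2\ge(1-\varepsilon)r^2|\xi|^2\quad\text{if }r|\xi|\le1/A,\\ \int_{\mathbb T}\frac{|a\cdot\hat h^r(\xi)|^2}{|\xi|^2}\frac{d\xi}{(2\pi)^2}\le\frac{1+2\varepsilon}{2\pi}|a|^2 .\end{gathered} \tag{7}$$

**Modes.** Let $u_i=(1-\varepsilon)^i$, $I_i=(u_{i+1},u_i]$ and $T_i=\tau u_i^{-1/2}$. We call $i\ge1$ a *class*, and set
$$R_i:=\sup\{r\ge1:k(u_i,r)>\eta D(r)\},\qquad\sup\emptyset:=0 .$$
A *mode* $\mu$ has a class $i$ and a length $r_\mu$. There are two kinds.

- Class $i$ has one *hub mode*, of length $R_i$, if $R_i\ge u_i^{-1/5}$.
- Class $i$ has an *ordinary mode* of length $r$ for each power of two $r\ge r_0\vee u_i^{-1/5}$ with $k(u_i,r)>0$.

Write $h_\mu=h^{r_\mu}$ and $k_\mu=k(u_i,r_\mu)\wedge\eta D(r_\mu)$. For hub modes, $k_\mu=\eta D(R_i)$ and $R_i\ge\sqrt{\eta M}\ge r_0$. The *time* of $\mu$ is the least $n\ge i$ with $T_n\ge r_\mu$. Only finitely many modes have a given time.

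Put $\bar\omega=\omega(\eta M/2)$, and take $M$ so large that $\bar\omega\le\tau^2$. If $k(u_i,r)\ge\eta M$, then $u_ir^2\le\bar\omega$, and so $r\le T_i$. Hence the hub mode of class $i$ has time $i$, and
$$u_iR_i^2\le\bar\omega,\qquad\sum_{i:R_i\ge t}|I_i|\le\bar\omega t^{-2},\qquad k_\mu\le\eta D(r_\mu\wedge T_i). \tag{8}$$

**The auxiliary network.** Start with the nearest-neighbour lattice $\mathbb Z^2$. For each class $i$, add the following three families of vertices. All families are independent.

- Each site independently carries a *leg* with probability $q_i$, joined to that site by an *anchor edge*.
- Each site independently carries an *ordinary centre* with probability $q_i$, anchored in the same way.
- If $i$ has a hub mode, the sites carrying a *hub* form a stationary $\{0,1\}$-valued field $\zeta$. A hub at $x$ is anchored at a random site within distance $R_i$ of $x$.

We require $c_0u_i\le q_i\le u_i/c_0$, where $c_0>0$ depends only on the model, the intensities and $\varepsilon$. For the hub field and its density $p$, we require
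$$(1-\varepsilon)\lambda_2|I_i|\le p\le\lambda_2|I_i|,\qquad\sum_x|\operatorname{Cov}(\zeta(0),\zeta(x))|\le(1+\varepsilon)p. \tag{9}$$

The *centres* of a mode $\mu$ of class $i$ are the hubs or the ordinary centres of that class, according to the kind of $\mu$. Let $\zeta_\mu(x)$ be their indicators and $p_\mu$ their density. Let $\zeta'_l(y)$ be the indicators of the legs of class $l$.

Given the vertices, we add *long edges* independently. If $l\le i$ and $h_\mu(y-x)\ne0$, a centre of $\mu$ at $x$ is joined to a leg of class $l$ at $y$ with probability
$$\varphi_{\mu l}:=\varphi(u_i,u_l,r_\mu)\,k_\mu/k(u_i,r_\mu).$$
Set $\varphi_{\mu l}=0$ for $l>i$. By monotonicity, $V_\mu:=\sum_lq_l\varphi_{\mu l}\ge ck_\mu/r_\mu^2$.

Let $\mathcal N_n$ consist of the lattice, the anchored vertices of classes at most $n$, and the long edges of modes of time at most $n$.

**The effective medium.** We compare $\mathcal N_n$ with a deterministic medium, to whose conductivity the mode $\mu$ contributes $\sigma_\mu/K$. Here
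$$\sigma_\mu:=\begin{cases}(1-5\varepsilon)\,2\pi p_\mu R_i^2\,D(R_i/A^2)&\text{for hub modes},\\10^4\lambda_1u_ir_\mu^2k_\mu&\text{for ordinary modes}.\end{cases}$$
Put $c_\mu=\sigma_\mu/(Kr_\mu^2)$, and let $\psi_0(\xi)=4-2\cos\xi_1-2\cos\xi_2\ge4|\xi|^2/\pi^2$. For a charge $\nu\in\ell^2(\mathbb Z^2)$, define
$$\psi_n:=\psi_0+\sum_{\operatorname{time}(\mu)\le n}c_\mu|\hat h_\mu|^2,\qquad\mathcal G_n(\nu):=\int_{\mathbb T}\frac{|\hat\nu|^2}{\psi_n}\frac{d\xi}{(2\pi)^2}.$$
Thus $\mathcal G_0(\nu)$ is the least energy of a lattice flow with divergence $\nu$. Finally, with $N=4/\kappa$, set
$$\mathsf R:=1+\sup_{n\ge1}\ \max_{|z|\le2u_n^{-N}}\mathcal G_{n-1}(\mathbf 1_z-\mathbf 1_0),\qquad\varrho_{\mu l}:=1+\max_{|z|\le2r_\mu}\mathcal G_{l-1}(\mathbf 1_z-\mathbf 1_0).$$

**Lemma 7.** *The constants can be chosen so that the following hold for all large $K$, with $C$ independent of $K$.*

*(a) For all $n$ and $\xi$, we have $K\psi_n(\xi)\ge|\xi|^2D\big(T_n\wedge(A|\xi|)^{-1}\big)$.*

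*(b) Let $\mu$ range either over the hub mode of class $i$ or over its ordinary modes, and let $p$ be the density of the corresponding centres. Then, for any finitely supported family $a_\mu\in\mathbb R^2$,*
$$\frac{1+\varepsilon}{p}\,\mathcal G_{i-1}\Big(\sum_\mu a_\mu\cdot h_\mu\Big)\le(1-\varepsilon)\sum_\mu\frac{|a_\mu|^2}{c_\mu}.$$

*(c) We have $\mathsf R=o(K)$ as $K\to\infty$.*

*(d) For every $l$, we have $\sup_\mu\varphi_{\mu l}\varrho_{\mu l}\le C\mathsf R$ and $\sum_\mu p_\mu r_\mu^2\varphi_{\mu l}\varrho_{\mu l}\le C\mathsf R$.*

*Proof.* (a) Let $1\le r\le T_n$. By (1) and monotonicity,
$$D(r)-M\le\frac{4\pi\lambda_1}{1-\varepsilon}\sum_{i\ge1}|I_i|\int_1^rt\,\big(D(t)\wedge k(u_i,t)\big)\,dt .$$
The pairs $(i,t)$ with $t\le2(r_0\vee u_i^{-1/5})$ contribute at most a constant, since $k\le t^2$. The classes with $i>n$ or $R_i>r$ contribute at most $C(\tau^2+\bar\omega)D(r)$, by (8). We split the remaining pairs in two.

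If $t>R_i$, let $\mu$ be the ordinary mode of class $i$ with $t/2<r_\mu\le t$. Then $k(u_i,t)\le64k_\mu$ by Lemma 5(b). (If there is no such mode, then $k(u_i,t)=0$.) These pairs contribute at most half the sum of the corresponding $\sigma_\mu$.

If $t\le R_i$, then $i$ has a hub mode, and the integral over these $t$ is at most $R_i^2D(R_i)/2$. The cost of replacing $D(R_i)$ by $D(R_i/A^2)$ is controlled by (8):
$$\sum_{i:R_i\le r}|I_i|R_i^2\big(D(R_i)-D(R_i/A^2)\big)\le\int_1^rD'(t)\sum_{i:t\le R_i\le A^2t}|I_i|R_i^2\,dt\le A^4\bar\omega D(r).$$
After this replacement, (9) and $\lambda_1\le(1-10\varepsilon)\lambda_2$ bound the contribution by $1-3\varepsilon$ times the sum of the corresponding $\sigma_\mu$.

Choose $\tau$ and $M$ so that the errors proportional to $D(r)$ total at most $\varepsilon D(r)$. Then
$$D(r)\le C_M+(1-\varepsilon)\sum_{\operatorname{time}(\mu)\le n,\ r_\mu\le r}\sigma_\mu ,$$
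and this is trivially true for $r<1$ as well. Take $r=T_n\wedge(A|\xi|)^{-1}$ and $K\ge\pi^2C_M/4$, and apply (7).

(b) For a hub mode, use (a) and split the integral at $|\xi|=A/R_i$. On the inner part, the argument of $D$ is at least $R_i/A^2$. On the outer part,
$$D(R_i/A^2)\le64(R_i|\xi|/A)^6\,D\big((A|\xi|)^{-1}\big).$$
For large $A$, (7) therefore gives
$$\mathcal G_{i-1}(a\cdot h_\mu)\le\frac{(1+3\varepsilon)K|a|^2}{2\pi D(R_i/A^2)}.$$
This suffices, since $(1+\varepsilon)(1+3\varepsilon)(1-5\varepsilon)\le1-\varepsilon$.

For the ordinary modes of one class, (7) gives $\sum_\mu|\hat h_\mu|\le C$. Hence $|\sum_\mu a_\mu\cdot\hat h_\mu|^2\le C\sum_\mu|a_\mu|^2|\hat h_\mu|$. By (a), (7), Lemma 5(b) and (8),
$$\mathcal G_{i-1}\Big(\sum_\mu a_\mu\cdot h_\mu\Big)\le CK\sum_\mu\frac{|a_\mu|^2}{D(r_\mu\wedge T_i)}\le C\eta\,u_i\sum_\mu\frac{|a_\mu|^2}{c_\mu}.$$
Here $C$ does not depend on $\eta$ or $M$. Since $q_i\ge c_0u_i$, it suffices to take $\eta$ small.

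(c) Combining (a) with $\psi_n\ge\psi_0$ gives, for $z\ne0$,
$$\mathcal G_{n-1}(\mathbf 1_z-\mathbf 1_0)\le C+CK\int_1^{|z|}\frac{dt}{t\,(K+D(t\wedge T_n))}. \tag{10}$$
For $1\le t\le2u_n^{-N}$ we have $t\wedge T_n\ge ct^{1/(2N)}$. Since $I(\lambda_1)<\infty$, the integral $\int_1^\infty dt/(tD(ct^{1/(2N)}))$ is finite. Dominated convergence gives (c).

(d) If $r_\mu\le u_l^{-N}$, then $\varrho_{\mu l}\le\mathsf R$. In every case $\varrho_{\mu l}\le C\log r_\mu$, by (10).

We have $\varphi_{\mu l}\le Cr_\mu^{-\kappa}u_l^{-2}$. For $l=i$ this follows from (i). For $l<i$ it follows from $k(u_i,r)\ge\varepsilon u_lr^2\varphi(u_i,u_l,r)$ and $k_\mu\le Cr_\mu^{2-\kappa}$. If $r_\mu>u_l^{-N}$, we get $\varphi_{\mu l}\le Cr_\mu^{-\kappa/2}$. This proves the first bound.

For the second, note that
$$\sum_{r\le r_\mu<2r}p_\mu r_\mu^2\varphi_{\mu l}\le Cr^2\int_0^{u_l}\varphi(u,u_l,r)\,du .$$
By (iii), the sum of the right side over dyadic $r$ is bounded. By (i), each term is at most $Cr^{-\kappa}/u_l$. So the sum over dyadic $r\ge u_l^{-N}/2$ stays bounded when a factor $\log r$ is inserted. ∎

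**Proposition 8.** *If $K$ is large, then for all $n\ge0$ and all sites $v,w$,*
$$\mathbb E\,\mathcal R_{\mathcal N_n}(v,w)\le\mathcal G_n(\mathbf 1_v-\mathbf 1_w).$$

*Proof.* We use induction on $n$, the case $n=0$ being an equality. Only modes of time at most $n$ appear below. Let $\mathcal F_m$ be generated by the vertices and anchors of classes $m+1,\dots,n$.

*Step 1: choosing currents.* Put $\nu_n=\mathbf 1_v-\mathbf 1_w$. For $m=n,\dots,1$, suppose that an $\mathcal F_m$-measurable charge $\nu_m$ is given. For each mode of time $m$, define $a_\mu\colon\mathbb Z^2\to\mathbb R^2$ by $\hat a_\mu=c_\mu\overline{\hat h_\mu}\,\hat\nu_m/\psi_m$, and set
$$\nu'_m=\nu_m-\sum_{\operatorname{time}(\mu)=m}\sum_xa_\mu(x)\cdot h_\mu(\,\cdot-x).$$
Then $\hat\nu'_m=\hat\nu_m\psi_{m-1}/\psi_m$, and therefore
$$\mathcal G_m(\nu_m)=\mathcal G_{m-1}(\nu'_m)+\sum_{\operatorname{time}(\mu)=m}\|a_\mu\|_2^2/c_\mu. \tag{11}$$

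Index the potential long edges by $e=(\mu,x,l,y)$. Let $z_e$ be the anchor site of the centre at $x$, and put
$$b_e=\frac{a_\mu(x)\cdot h_\mu(y-x)}{p_\mu V_\mu},\qquad\Theta_e=\zeta_\mu(x)\zeta'_l(y)\varphi_{\mu l}b_e .$$
Now reveal the centres of class $m$, and then its legs. The resulting errors are
$$\begin{aligned}X_m&=\sum_{\mu\text{ of class }m}\sum_x\Big(\frac{\zeta_\mu(x)}{p_\mu}-1\Big)a_\mu(x)\cdot h_\mu(\,\cdot-x),\\Y_m&=\sum_{e:\,l=m}\big(\zeta'_m(y)-q_m\big)\,\zeta_\mu(x)\varphi_{\mu m}b_e\,(\mathbf 1_y-\mathbf 1_{z_e}).\end{aligned}$$
All modes occurring here have time at least $m$. Their amplitudes $a_\mu$ are thus already defined and are $\mathcal F_m$-measurable. Each error is centred given everything revealed before it. Set $\nu_{m-1}=\nu'_m-X_m-Y_m$.

Since $\sum_lq_l\varphi_{\mu l}=V_\mu$ and $h_\mu$ sums to zero, the recursion telescopes to
$$\nu_n=\nu_0+\sum_e\Theta_e(\mathbf 1_y-\mathbf 1_{z_e}).$$
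Let $P_e$ be the unit flow from $y$ to $z_e$ through the leg and the centre of $e$. Let $\theta^0$ be the sum of $\sum_e\Theta_eP_e$ and the minimal lattice flow with divergence $\nu_0$. Then $\theta^0$ has divergence $\nu_n$. It uses only vertices that are present, but it may use absent long edges.

*Step 2: the energy of $\theta^0$.* Put
$$S=\sum_\mu\mathbb E\|a_\mu\|_2^2/c_\mu,\qquad W=\sum_ep_\mu q_l\varphi_{\mu l}\,\mathbb Eb_e^2 .$$
There are finitely many modes. Applied for one $m$ at a time, the variance bounds below show that all second moments are finite. Since $\|h_\mu\|_2^2\le Cr_\mu^{-2}$ and $c_\mu\le Cp_\mu k_\mu/K$,
$$W\le C\sum_\mu\frac{\mathbb E\|a_\mu\|_2^2}{p_\mu k_\mu}\le\frac{CS}K. \tag{12}$$

By (9) and Lemma 7(b),
$$\sum_m\mathbb E\,\mathcal G_{m-1}(X_m)\le(1-\varepsilon)S .$$
Both $\sum_m\mathbb E\,\mathcal G_{m-1}(Y_m)$ and the expected energy of $\theta^0$ on the anchors of legs are at most
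$$U:=\sum_{l,y}q_l\,\mathbb E\Big(\sum_{\mu,x}\zeta_\mu(x)\varphi_{\mu l}|b_e|\sqrt{\varrho_{\mu l}}\Big)^2 .$$

To bound $U$, write $\zeta_\mu=p_\mu+(\zeta_\mu-p_\mu)$. For the first part, use Cauchy–Schwarz and the second bound of Lemma 7(d). The second part is a sum of martingale differences indexed by the classes. For fixed $y$, each centre occurs in it with at most one mode, because the ordinary modes of a class have disjoint supports. By (9), its second moment is at most $2\sum_{\mu,x}p_\mu\varphi_{\mu l}^2\varrho_{\mu l}\mathbb Eb_e^2$, and the first bound of Lemma 7(d) applies. Together these give $U\le C\mathsf RW$.

The expected energy of $\theta^0$ on potential long edges is at most $W$. The current through the anchor of a centre is the sum of $(\zeta'_l(y)-q_l)\varphi_{\mu l}b_e$ over its potential edges, again because $h_\mu$ sums to zero. So these anchors also contribute at most $W$. Summing (11) and using orthogonality of the errors, we obtain
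$$\mathbb E\|\theta^0\|_2^2\le\mathcal G_n(\nu_n)-\varepsilon S+C\mathsf RW. \tag{13}$$

*Step 3: avoiding absent edges.* For $e$ with $\Theta_e\ne0$, let $o_e$ indicate that $e$ is present. If $e$ has time $m$, let $\Xi_e$ be the minimal unit flow from $y$ to $z_e$ in $\mathcal N_{m-1}$. Define
$$\theta=\theta^0+\sum_e\Big(\frac{o_e}{\varphi_{\mu l}}-1\Big)\Theta_e(P_e-\Xi_e).$$
This flow has divergence $\nu_n$ and is supported on $\mathcal N_n$. Given the vertices, the summands are centred and orthogonal, since $\Xi_e$ depends only on edges of earlier times.

The coefficient $b_e$ is $\mathcal F_m$-measurable. It is therefore independent of $\mathcal N_{m-1}$ and the endpoints of $e$. If the centre of $e$ is a hub, then its class is $m$, so the hub and its anchor are independent of $\mathcal N_{m-1}$. Conditioning on the presence of a leg or of an ordinary centre can only lower expected resistances.

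Since $|y-z_e|\le2T_m\le2u_m^{-N}$, the induction hypothesis gives
$$\mathbb E\big[\Theta_e^2\,\|P_e-\Xi_e\|_2^2\big]\le C\mathsf R\,p_\mu q_l\varphi_{\mu l}^2\,\mathbb Eb_e^2 .$$
The correction thus adds at most $C\mathsf RW$ to the expected energy. By (12) and (13),
$$\mathbb E\|\theta\|_2^2\le\mathcal G_n(\nu_n)-(\varepsilon-C\mathsf R/K)S .$$
The constant does not depend on $n$ or $K$, so Lemma 7(c) completes the induction. ∎

*Proof of Theorem 2(b).* We construct the auxiliary network from $G_\lambda$ and then transfer the flows. Realise the edges of $G_\lambda$ by independent uniform labels on pairs of vertices. Split the vertices into a *main* process of intensity $\lambda_2$ and an independent *spare* process.

*The backbone.* Apply the finite-size criterion to a thinning of the main process, restricted to marks larger than a small number $s$. Let $v_x$ be the vertex selected in the unit square $Q_x$. For a bond of $\mathbb Z^2$ to be open, require in addition that both its squares contain at most $1/s$ of these vertices, and that both selected vertices have marks $t$ with $\varphi(s,t,s)\ge s$. The last condition holds for small $s$ at every vertex that has an edge. Hence, for small $s$, bonds are still open with probability greater than $p_0$.

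Let $\mathcal K$ be the infinite cluster of the dominated Bernoulli percolation. We refer to all the randomness used so far as the *backbone*.

We construct a map $x\mapsto\bar x$ from $\mathbb Z^2$ to $\mathcal K$ that is at most two-to-one. Give every site of $\mathcal K$ two slots. Go through the horizontal dyadic intervals in order of increasing length, and in each one assign as many unassigned sites as possible to free slots. All sites of an interval $J$ are then assigned inside $J$, unless $|\mathcal K\cap J|<|J|/2$.

The probability of this exception decays faster than any power of $|J|$. Indeed, finite clusters have exponentially decaying radii, so we may replace membership of $\mathcal K$ by connection to distance $|J|^{1/4}$. Hoeffding's inequality then applies along residue classes. Thus all moments of $|\bar x-x|$ are bounded uniformly in $x$.

Let $\Gamma_{xy}$ be a path from $v_{\bar x}$ to $v_{\bar y}$ that follows a shortest path in $\mathcal K$. By [1], the probability that sites $x,y$ lie in $\mathcal K$ at graph distance greater than $t$ is at most $Ce^{-ct}$ for $t\ge C|x-y|$. Therefore, for every $m$, the length of $\Gamma_{xy}$ and its largest distance from $x$ have $m$-th moments at most $C_m(1+|x-y|)^m$.

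*Legs and ordinary centres.* For $x\in\mathcal K$, consider the spare vertices in $Q_x$ that are joined to $v_x$. Given the backbone, their marks contain a Poisson process of fixed positive intensity on $(0,s)$. Split this process into six equal parts. Each site $y\in\mathbb Z^2$ then receives three processes of its own, consisting of neighbours of $v_{\bar y}$. Their marks are independent of the backbone.

Place a leg of class $i$ at $y$ if the first process has a mark in $sI_i$, and represent it by one such vertex. Use the second process for ordinary centres in the same way. This gives $q_i\asymp u_i$, as required.

*Hubs.* By (8), all classes with a hub mode have $u_i\le s$ when $M$ is large. Let $\Sigma$ be the sum of $1/D(R_i)$ over these classes. Then
$$\Sigma\le\sum_{i\ge1}1/D(u_i^{-1/5})\longrightarrow0\qquad(M\to\infty),$$
by $I(\lambda_1)<\infty$ and dominated convergence. Give class $i$ an independent fraction $1/(\Sigma D(R_i))$ of each third process.

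A main vertex with mark in $I_i$ is a *candidate* if no other such vertex lies within distance $5R_i$. A candidate in $Q_x$ examines the vertices given to its class at the sites $z$ with $|z-x|\le R_i/2$. It succeeds if its label with one of them, of mark $st$ say, is at most $\varphi(u_i,t,R_i)$. It then becomes a hub at $x$, anchored at one such site $z$.

The number of successful vertices is Poisson with mean at least $c\,k(u_i,R_i)/(\Sigma D(R_i))\ge c\eta/\Sigma$. Distinct candidates examine disjoint sets of vertices. The hub field has range of dependence at most $20R_i$, and its covariances at distinct sites are at most $(\lambda_2|I_i|)^2$ in absolute value. By (8), condition (9) holds for large $M$.

Finally, declare a long edge present if the label of its two representatives is at most $\varphi_{\mu l}$. The resulting auxiliary network is independent of the backbone.

*Transferring flows.* Choose $\varepsilon'>0$ with $\operatorname{supp}h\subset B(1-4\varepsilon')$. Call $(x,r)$ *regular* if $|\bar y-y|\le\varepsilon'r$ whenever $|y-x|\le r$. The probability of irregularity decays faster than any power of $r$.

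Suppose that $(x,r_\mu)$ is regular and $r_0$ is large. Then the representatives of each long edge of mode $\mu$ at $x$ are within distance $r_\mu$, so by monotonicity they are joined in $G_\lambda$. Likewise, the anchor of a regular hub is a path of two edges in $G_\lambda$. The anchors of legs and ordinary centres are always edges of $G_\lambda$. All these paths are edge-disjoint.

Map the site $x$ to $v_{\bar x}$, and map an irregular hub at $x$ to $v_{\bar x}$ as well. The remaining edges are the lattice edges, the irregular long edges and the anchors of irregular hubs. We *reroute* each of them along the appropriate $\Gamma_{xy}$, extended by at most two anchor edges.

For an edge $e$ that may be rerouted, let $x_e$ be the site of its centre and $r_e$ the length of its mode. For lattice edges, take an endpoint and $r_e=1$. Let $\Gamma_e$ be the rerouted path, and let $\ell_e$ be the maximum of $1$, its length and its largest distance from $x_e$. If $e$ is not rerouted, put $\Gamma_e=\emptyset$ and $\ell_e=0$.

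Write $\mathbb E_{\rm b}$ for expectation over the backbone. The moment bounds above give $\mathbb E_{\rm b}\ell_e^8\le Cr_e^{-8}$. Hence
$$\mathbb E_{\rm b}|\Gamma_e\cap\Gamma_{e'}|\le\frac{C\,\mathbb E_{\rm b}[\ell_e^4\ell_{e'}^4]}{(1+|x_e-x_{e'}|)^3}\le\frac{C\,r_e^{-4}r_{e'}^{-4}}{(1+|x_e-x_{e'}|)^3}.$$
Modes of length at most $r$ involve only $O(\log r)$ classes. So at most $Cr^3$ edges $e'$ have a given site and $r_{e'}\le r$. The right side is therefore summable over $e'$, uniformly in $e$ and $n$. By Schur's test, the image of a flow $\theta$ on $\mathcal N_n$ has $\mathbb E_{\rm b}$-expected energy at most $C\|\theta\|_2^2$.

Apply Proposition 8 with $n$ large, depending on $z$. This gives
$$\sup_{z\in\mathbb Z^2}\mathbb E\,\mathcal R_{G_\lambda}(v_{\bar0},v_{\bar z})\le C\mathsf R<\infty .$$
By Fatou's lemma, these resistances are almost surely bounded along some sequence $z\to\infty$. Since $G_\lambda$ is locally finite, a weak limit of the corresponding flows is a unit flow from $v_{\bar0}$ to infinity of finite energy. The component of $v_{\bar0}$ is thus transient. ∎

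### 3.4 The examples

*Proof of Corollary 3.* Vertices within distance $\sqrt\beta$ are always joined. Squares of side $\sqrt{\beta/5}$ therefore show that $\lambda_{\rm loc}\le C_0/\beta$.

For $r>\sqrt\beta\vee1$, let $s(r)$ solve $s\log(e/s)=r^{-2}$. Then $s(r)\sim1/(2r^2\log r)$ and
$$k(u,r)=(r-ur^2)\,\mathbf 1\{u\le s(r)\}.$$
This gives (i). It also gives (ii), because $r^2s(r)\to0$ and $k>M$ forces $r^2>M$. Condition (iii) follows from
$$\int_0^t\frac{du}{g(u,t)}\le\beta+1+\int_{t^2}^t\frac{du}{u\log(e/u)}\le\beta+1+\log2 .$$

By (1), $D$ grows at most like a power of $\log r$. So for large $r$ we have $D(r)\wedge k(u,r)=D(r)$ for all $u\le s(r)$, and
$$\frac{D'(r)}{D(r)}=\frac{2\pi\lambda+o(1)}{r\log r}.$$
Hence $D(r)=(\log r)^{2\pi\lambda+o(1)}$ and $\lambda_*=1/(2\pi)$. Apply Theorem 2. ∎

*Proof of Corollary 4.* Condition (iii) holds because $\int_0^tu^{-\gamma}t^{-\alpha}\,du\le C$. With $v=ur^2$,
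$$k=\int_v^{r^2}1\wedge\big(v^\gamma w^\alpha r^{2(1-\alpha-\gamma)}\big)^{-\delta}\,dw,\qquad\frac{dD}{d\log r}=4\pi\lambda\int_0^{r^2}(D\wedge k)\,dv .$$

Suppose first that $\gamma<1-1/\delta$ and $\alpha+\gamma<1$. If $\delta>2$, then $k\le r^2\wedge Cv^{-b}r^{-2(\delta-1-b)}$ for some $b\in(1,\delta-1)$. This gives (i) and (ii), and shows that $D$ is bounded. If $\delta=2$, then $\int k\,dv\le\iint g^{-2}<\infty$. This gives (i), (ii) and $D=O(\log r)$. In both cases $\lambda_*=\infty$.

Next consider two families. In the first, $\alpha+\gamma=1$ and $\gamma<1-1/\delta$, and we put $a=\gamma/\alpha$. In the second, $\alpha=0$ and $\gamma=1-1/\delta$, and we put $a=\delta-1$. In both, for $r\ge2$,
$$k\asymp r^2\wedge v^{-a}\quad(v\le1),\qquad k\asymp v^{1-\delta}\quad(1\le v\le r^2/2),$$
and the last upper bound extends to $v\le r^2$. Conditions (i) and (ii) follow. There are three cases.

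- If $\delta=2$, then $dD/d\log r\ge c\log r$ for large $r$. Hence $D\ge c(\log r)^2$ and $\lambda_*=0$.
- If $\delta>2$ and $a\le1$, then $dD/d\log r\le C\log(2+D)$. Hence $D=O(\log r\log\log r)$ and $\lambda_*=\infty$.
- If $\delta>2$ and $a>1$, then $dD/d\log r\ge cD^{1-1/a}$, since $D\le Cr^2$. Hence $D\ge c(\log r)^a$ and $\lambda_*=0$.

It remains to treat $\gamma=1-1/\delta$ with $\alpha>0$. Let $\lambda>\lambda_{\rm loc}$, and take $L$ from the finite-size criterion at a smaller intensity. Keep $\varphi$ for $r\le3L$, and for $r>3L$ replace it by the smaller function with $\alpha=0$. The modified model is a subgraph of $G_\lambda$. It satisfies Assumption 1 and the same finite-size criterion, and it has $\lambda_*=0$. Theorem 2(b) and Rayleigh's monotonicity principle finish the proof. ∎
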